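\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\KKS}{\omega_{\mathrm{KKS}}}
\newcommand{\AB}{\omega_{\mathrm{AB}}}
\newcommand{\win}{\omega_{\mathrm{in}}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}

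\begin{document}

\title[Hyperbolic cone disks and Virasoro orbits]{Hyperbolic cone disks and Virasoro coadjoint orbits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Alekseev, Dalipi and Shatashvili on the Teichm\"uller space of a disk with ideal boundary and one cone point of angle $2\pi\beta$. The theorem says that this space is $S^1\backslash\Diff(S^1)$, and that its Atiyah--Bott form is the pullback of the Kirillov--Kostant--Souriau form of the Virasoro orbit through $\beta^2/4$. The orbit is exceptional for integer $\beta$ and elliptic otherwise.

Uniqueness of the cone metric in a conformal class follows from Kato's inequality, without any regularity theory at the cone point. The 2-form is identified through the moment map equation, which is read off from a single matrix entry on the ideal boundary.
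\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Coadjoint orbits of the Virasoro group \cite{LP,W} serve as phase spaces in two-dimensional gravity \cite{AS,SSS}, and this suggests realizing them as moduli spaces of hyperbolic metrics. Alekseev and Meinrenken \cite{AM} defined symplectic forms on Teichm\"uller spaces of surfaces with ideal boundary. In their theory the smooth disk gives the orbit $\PSU(1,1)\backslash\Diff(S^1)$. Recently, Alekseev, Dalipi and Shatashvili \cite{ADS} obtained all elliptic and exceptional orbits by allowing one cone point. The purpose of this paper is to give a simpler proof of their result.

There are several related works. Valach and Youmans \cite{VY} derived the exceptional orbits from BF theory. Blau and Youmans \cite{BY} used flat connections on a cylinder to attach hyperbolic geometries to all Virasoro orbits. Dalipi \cite{D} integrated the infinitesimal isometries of a cone of angle $2\pi n$ to a Lie groupoid.

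To state the results, let $\Db$ be the closed unit disk, marked at $p=0$, and fix $\beta>0$. Let $\Hyp^\beta(\Db,p)$ be the space of hyperbolic metrics with ideal boundary $\partial\DD$ and a conical singularity of angle $2\pi\beta$ at $p$ (Definition~\ref{def:hyp}). The basic example is
\begin{equation}\label{eq:model}
g^\beta=\frac{4\beta^2|z|^{2\beta-2}}{(1-|z|^{2\beta})^2}\,|dz|^2 .
\end{equation}
All diffeomorphisms below preserve orientation. We write $\Diff(\Db,p)$ for the group of those fixing $p$, and $\Diff(\Db,\partial\DD,p)$ for the subgroup which also fixes the boundary pointwise. The Teichm\"uller space is
\[
\Teich^\beta(\Db,p)=\Hyp^\beta(\Db,p)/\Diff(\Db,\partial\DD,p).
\]
The first statement describes this space.

\begin{maintheorem}[\cite{ADS}]\label{thm:1}
For all $\beta>0$ there is a $\Diff(S^1)$-equivariant identification
\[
\Teich^\beta(\Db,p)\cong S^1\backslash\Diff(S^1),
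\]
and the Atiyah--Bott construction induces a closed 2-form $\omega_\beta$ on this space.
\end{maintheorem}

The second compares $\omega_\beta$ with the Kirillov--Kostant--Souriau (KKS) form on the orbit $\cO_\beta$ of the constant Hill potential $\beta^2/4$.

\begin{maintheorem}[\cite{ADS}]\label{thm:2}
The action of $\Diff(S^1)$ has an equivariant moment map $\mu_\beta\colon\Teich^\beta(\Db,p)\to\cO_\beta$, and $\omega_\beta=\mu_\beta^*\KKS$.
\begin{enumerate}
\item[(i)] For $\beta\notin\Z$, the form $\omega_\beta$ is symplectic, and $\mu_\beta$ is a symplectomorphism onto the elliptic orbit $\cO_\beta$.
\item[(ii)] For $\beta=n\in\Z_{>0}$, the form $\omega_n$ is presymplectic, and $\mu_n$ is the projection
\[
S^1\backslash\Diff(S^1)\longrightarrow\PSU^{(n)}(1,1)\backslash\Diff(S^1)
\]
onto the exceptional orbit $\cO_n$.
\end{enumerate}
\end{maintheorem}

The definitions and normalizations are those of \cite{ADS}, and the detailed version of the result given there is Theorem~\ref{thm:main} below. As in \cite{ADS}, we use uniformization of the closed disk, Stokes' theorem on an annulus, and the Drinfeld--Sokolov normalization at the boundary. Uniformization is the only substantial theorem that we quote. The two technical steps of \cite{ADS} are replaced as follows.

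The first step is uniqueness of the cone metric in a conformal class. In \cite{ADS}, elliptic regularity and Sobolev embedding give continuity at the cone point. One then applies the Schwarz lemma of Hulin and Troyanov \cite{HT}, which rests on Yau's generalized maximum principle. We observe that the definition of a conical singularity is exactly the hypothesis of Kato's inequality \cite{K}, whose proof takes a few lines. The classical maximum principle then suffices. This use of Kato's inequality is a familiar device for semilinear equations; see Brezis \cite{B}.

The second step is the identification of the 2-form. In \cite{ADS}, the connections are trivialized by multivalued gauge transformations, and the outer boundary term is computed for all adapted coframes by expanding quantities which diverge at the boundary. The answer is then restricted to the Drinfeld--Sokolov slice and compared with a coordinate formula for $\KKS$. We avoid that computation. Every connection in question is equivalent to an abelian one by a single-valued gauge transformation, which after a fixed rescaling is finite at both ends of the annulus. On the slice only one entry of the boundary connection varies. Hence the outer term is a single product, and its integral is the definition of $\KKS$. Obtaining a moment map by integration by parts goes back to Atiyah and Bott \cite{AtB}; for the Virasoro moment map of smooth surfaces see \cite[Section~7]{AM}. The radial gauge transformation of the model connection appears in \cite[Section~3]{AM} and \cite[Section~2.2]{BY}.

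Section~\ref{sec:vir} contains the facts about Virasoro orbits that we need. Section~\ref{sec:teich} describes the Teichm\"uller space, and Section~\ref{sec:symp} constructs $\omega_\beta$ and proves the two theorems. The uniqueness argument is in Appendix~\ref{app}.

\section{Virasoro orbits of constant potentials}\label{sec:vir}

In this section we fix conventions and verify two standard facts \cite{LP,W}. Primes denote derivatives in $x\in S^1=\R/2\pi\Z$. Tangent vectors to function spaces are derivatives along smooth one-parameter families, and are written $\delta,\delta_1,\delta_2$.

\subsection{The coadjoint action and its stabilizers}

We represent elements of $\Diff(S^1)$ by their lifts $f\colon\R\to\R$, with $f'>0$ and $f(x+2\pi)=f(x)+2\pi$. The Virasoro coadjoint action on Hill operators $\partial_x^2+T(x)$ is the right action
\[
T\cdot f=(T\circ f)\,f'^2+\tfrac12\cS(f),\qquad
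\cS(f)=\Big(\frac{f''}{f'}\Big)'-\frac12\Big(\frac{f''}{f'}\Big)^2 .
\]
Thus $\cO_\beta$ consists of the potentials
\[
T_f=\frac{\beta^2}{4}f'^2+\frac12\cS(f).
\]
The group $\PSU^{(n)}(1,1)$ consists of those $f$ for which $e^{inf(x)}=m(e^{inx})$ with $m\in\PSU(1,1)$ a M\"obius transformation of the disk.

\begin{proposition}\label{prop:stab}
The stabilizer of $\beta^2/4$ is the rotation group $S^1$ if $\beta\notin\Z$, and it is $\PSU^{(n)}(1,1)$ if $\beta=n\in\Z_{>0}$.
\end{proposition}

\begin{proof}
Since $\cS(e^{i\beta x})=\beta^2/2$, the chain rule for the Schwarzian gives $2T_f=\cS(e^{i\beta f})$. So $T_f=\beta^2/4$ if and only if $e^{i\beta f(x)}=m(e^{i\beta x})$ for a M\"obius transformation $m$. Such an $m$ preserves the oriented unit circle, so it lies in $\PSU(1,1)$. This settles the integer case. Replacing $x$ by $x+2\pi$ shows that $m$ commutes with multiplication by $e^{2\pi i\beta}$. For $\beta\notin\Z$ this forces $m(0)=0$, and then $m$ and $f$ are rotations.
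\end{proof}

\subsection{The KKS form}

A vector field $v(x)\partial_x$ acts on $T$ by
\[
D_Tv=\tfrac12v'''+2Tv'+T'v,
\]
and the tangent space to the orbit at $T$ is the image of $D_T$. The KKS form is defined by
\begin{equation}\label{eq:kks}
\KKS(D_Tv,\delta T)=-\int_{S^1}v\,\delta T\,dx .
\end{equation}
It is well defined and skew because $D_T$ is skew-adjoint. It is (weakly) nondegenerate because $v$ is arbitrary. It is invariant because $v$ transforms as a vector field and $\delta T$ as a quadratic differential.

\begin{proposition}\label{prop:kks}
Put $\ell=\log f'$. The pullback of $\KKS$ under $f\mapsto T_f$ is
\begin{equation}\label{eq:kksf}
-\int_{S^1}\frac{\delta_1f}{f'}\,\delta_2T_f\,dx
=\frac12\int_{S^1}\big(\delta_1\ell\,\delta_2\ell'-\beta^2\,\delta_1f\,\delta_2f'\big)\,dx .
\end{equation}
In particular, $\KKS$ is closed.
\end{proposition}

\begin{proof}
The variation $\delta f$ is the infinitesimal right translation by $v=\delta f/f'$. Hence $\delta T_f=D_{T_f}v$, and \eqref{eq:kks} gives the left hand side. From $T_f=\frac{\beta^2}{4}f'^2+\frac12\ell''-\frac14\ell'^2$ we get
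\[
\delta T_f=\tfrac12f'\,\big(\beta^2\delta f+\delta\ell'/f'\big)',
\]
and one integration by parts gives the right hand side. That expression has constant coefficients in $(f,\ell)$, so it is closed.
\end{proof}

\section{The Teichm\"uller space of a cone disk}\label{sec:teich}

In this section we define the space of cone metrics and compute its quotient. From now on
\[
z=\rho e^{ix},\qquad s=1-\rho .
\]

\subsection{Cone metrics with ideal boundary}

\begin{definition}\label{def:hyp}
The space $\Hyp^\beta(\Db,p)$ consists of the metrics $g$ of curvature $-1$ on $\DD\setminus\{p\}$ with the following properties.
\begin{enumerate}
\item[(a)] The tensor $s^2g$ extends to a smooth metric on $\Db\setminus\{p\}$; that is, $g$ is a \emph{$0$-metric}.
\item[(b)] The metric $g$ is conformal for some smooth complex structure on $\Db$.
\item[(c)] In a holomorphic coordinate $\zeta$ for this structure, centered at $p$,
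\[
g=e^{2u}|\zeta|^{2\beta-2}|d\zeta|^2,\qquad u\in\Lloc,\quad\Delta u\in\Lloc,
\]
where $\Delta u$ is the distributional Laplacian on a neighborhood of $p$.
\end{enumerate}
\end{definition}

Changing $\zeta$ adds a harmonic function to $u$, so (c) does not depend on the coordinate. The next statement is proved in Appendix~\ref{app}.

\begin{theorem}\label{thm:model}
We have $\Hyp^\beta(\Db,p)=\{\varphi^*g^\beta:\varphi\in\Diff(\Db,p)\}$. The metric $\varphi^*g^\beta$ determines $\varphi$ up to composition on the left with a rotation.
\end{theorem}

\subsection{The homogeneous space}

Fix a smooth function $\chi\colon[0,1]\to[0,1]$ which equals $0$ near $0$ and $1$ near $1$. Then every $f\in\Diff(S^1)$ has an extension in $\Diff(\Db,p)$, namely
\begin{equation}\label{eq:ext}
\varphi_f\colon(\rho,x)\longmapsto\big(\rho,\ (1-\chi(\rho))\,x+\chi(\rho)f(x)\big).
\end{equation}

\begin{proposition}\label{prop:teich}
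The map $[\varphi^*g^\beta]\mapsto[\varphi|_{\partial\DD}]$ is a bijection
\[
\Teich^\beta(\Db,p)\cong S^1\backslash\Diff(S^1).
\]
It takes the action of $\Diff(S^1)$ by pullback to the action by right translations.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:model}, $\Hyp^\beta(\Db,p)=S^1\backslash\Diff(\Db,p)$, with pullback acting by right translations. Restriction to the boundary is a homomorphism $\Diff(\Db,p)\to\Diff(S^1)$ with kernel $\Diff(\Db,\partial\DD,p)$, and it is onto by \eqref{eq:ext}.
\end{proof}

We give $\Teich^\beta(\Db,p)$ the smooth structure of this homogeneous space.

\section{The 2-form and the moment map}\label{sec:symp}

In this section we write the connections of cone metrics in a gauge which is finite at the cone point and at the ideal boundary. We then use this gauge to describe the Drinfeld--Sokolov slice and to evaluate the Atiyah--Bott form.

\subsection{Coframes and flat connections}

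An orthonormal coframe $(\alpha_1,\alpha_2)$ has a spin connection $\sigma$, defined by $d\alpha_1=\sigma\wedge\alpha_2$ and $d\alpha_2=-\sigma\wedge\alpha_1$. These forms are assembled into the $\mathfrak{sl}(2,\R)$-connection
\[
A=\frac12\begin{pmatrix}\alpha_2&\alpha_1+\sigma\\ \alpha_1-\sigma&-\alpha_2\end{pmatrix}.
\]
The coframe is \emph{adapted} if $\alpha_2-ds/s$ is smooth up to $\partial\DD$. We write $A^k=k^{-1}Ak+k^{-1}dk$ for gauge transformations, and put
\[
K=\frac12\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
C=\begin{pmatrix}0&1\\-\beta^2/4&0\end{pmatrix},\qquad
r_t=\begin{pmatrix}t^{-1/2}&0\\0&t^{1/2}\end{pmatrix}.
\]
Rotating the coframe by an angle $\theta$ is the gauge transformation $h_\theta=e^{\theta K}$.

For the model metric we use the radial coordinate
\[
y=\frac2\beta\cdot\frac{1-\rho^\beta}{1+\rho^\beta}.
\]
It equals $2/\beta$ at $p$, and $y=s+O(s^2)$ at the boundary. The polar coframe of $g^\beta$ is
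\[
\alpha_1=\Big(\frac1y-\frac{\beta^2y}{4}\Big)dx,\qquad
\alpha_2=\frac{dy}{y},\qquad\text{with}\quad
\sigma=\Big(\frac1y+\frac{\beta^2y}{4}\Big)dx .
\]
Its connection is therefore
\begin{equation}\label{eq:Abeta}
A^\beta=\begin{pmatrix}\frac{dy}{2y}&\frac{dx}{y}\\[3pt]-\frac{\beta^2}{4}y\,dx&-\frac{dy}{2y}\end{pmatrix}=(C\,dx)^{r_y^{-1}} .
\end{equation}
Following \cite{ADS}, let $\cA^\beta$ be the space of connections
\[
A=(\varphi^*A^\beta)^{h_\theta},\qquad
\varphi\in\Diff(\Db,p),\quad\theta\in C^\infty(\Db,\R),\quad\theta|_{\partial\DD}=0 .
\]
Such a connection comes from a coframe of the metric $\varphi^*g^\beta$. Given $(\varphi,\theta)$, we set
\[
f=\varphi|_{\partial\DD},\qquad\Phi=x\circ\varphi,\qquad Y=y\circ\varphi,\qquad\lambda=Y/s,\qquad\eta=\theta/s .
\]
The angle $\Phi$ is defined modulo $2\pi$, so $d\Phi$ and $\delta\Phi$ are single-valued. By \eqref{eq:Abeta}, the rescaled connection $B=A^{r_s}$ is
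\begin{equation}\label{eq:B}
B=(C\,d\Phi)^k,\qquad k=r_Y^{-1}h_\theta\,r_s .
\end{equation}

\begin{lemma}\label{lem:ends}
Regard $\Phi$ and $k$ as functions of $(\rho,x)$ and of the parameter of a smooth family of pairs $(\varphi,\theta)$.
\begin{enumerate}
\item[(i)] They extend smoothly to $\rho=1$, as do $\lambda>0$ and $\eta$. There
\[
\Phi=f,\qquad k=\begin{pmatrix}\lambda^{1/2}&0\\ \frac12\eta\lambda^{-1/2}&\lambda^{-1/2}\end{pmatrix}.
\]
\item[(ii)] They extend continuously to $\rho=0$, together with all derivatives in $x$ and in the parameter. With $L=d_p\varphi$, their values there are
\[
\Phi=\Phi_0:=\arg(Le^{ix}),\qquad k=r_{2/\beta}^{-1}\,h_{\theta(p)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both $Y$ and $s$ are boundary defining functions, and $\theta$ vanishes on the boundary. So $\lambda$ is smooth and positive there, and $\eta$ is smooth. The claim follows from
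\[
k=r_\lambda^{-1}\begin{pmatrix}\cos(s\eta/2)&-s\sin(s\eta/2)\\ s^{-1}\sin(s\eta/2)&\cos(s\eta/2)\end{pmatrix}.
\]

(ii) By Taylor's formula, $\varphi(\rho e^{ix})=\rho\,\psi(\rho,x)$, where $\psi$ is smooth and nowhere zero on $[0,1]\times S^1$, and $\psi(0,x)=Le^{ix}$. Now $\Phi=\arg\psi$, and $Y$ is a smooth function of $\rho^\beta|\psi|^\beta$. The only possibly non-smooth factor is $\rho^\beta$, which is continuous and is not being differentiated.
\end{proof}

In particular, $B$ is smooth up to $\partial\DD$. Since $2B_{11}=\alpha_2-ds/s$, all our coframes are adapted.

\subsection{Drinfeld--Sokolov form}

As in \cite{DS,AM,ADS}, the connection $A$ is in \emph{Drinfeld--Sokolov form} if the pullback of $B$ to the boundary is
\begin{equation}\label{eq:DS}
B|_{\partial\DD}=\begin{pmatrix}0&1\\-T&0\end{pmatrix}dx
\end{equation}
for some function $T$. These connections form the slice $\cA^\beta_{\mathrm{DS}}\subset\cA^\beta$.

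\begin{proposition}\label{prop:DS}
On $\cA^\beta_{\mathrm{DS}}$ we have $T=T_f$. Every $f\in\Diff(S^1)$ arises from a pair $(\varphi,\theta)$ whose connection lies in $\cA^\beta_{\mathrm{DS}}$. This pair can be chosen to depend smoothly on the lift of $f$, and to equal $(\mathrm{id},0)$ near $p$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ends}(i), the coefficient of $dx$ in $B|_{\partial\DD}$ is
\[
f'k^{-1}Ck+k^{-1}k'=
\frac{f'}{\lambda}\begin{pmatrix}\frac\eta2&1\\[3pt]-\frac{\eta^2+\beta^2\lambda^2}{4}&-\frac\eta2\end{pmatrix}
+\frac1{2\lambda}\begin{pmatrix}\lambda'&0\\[3pt]\lambda\eta'-\lambda'\eta&-\lambda'\end{pmatrix}.
\]
So \eqref{eq:DS} holds if and only if $\lambda=f'$ and $\eta=-f''/f'$ on the boundary. In that case $\lambda'=-\lambda\eta$, and the lower left entry gives
\[
T=\tfrac{\beta^2}{4}f'^2-\tfrac12\eta'-\tfrac14\eta^2=T_f .
\]
Given $f$, let $\gamma$ be the time-one flow of the vector field $\chi(\rho)\log f'(x)\,s\partial_s$. Near the boundary it is the map $(s,x)\mapsto(f'(x)s,x)$. Hence the pair $\varphi=\varphi_f\circ\gamma$, $\theta=-\chi(\rho)\,s\,f''/f'$ has the required properties.
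\end{proof}

\subsection{The Atiyah--Bott form}

The Atiyah--Bott form $\frac12\int\Tr(\delta A\wedge\delta A)$ on $\cA^\beta$ is the improper integral
\[
\AB(\delta_1,\delta_2)=\lim_{\substack{\epsilon\to0\\R\to1}}\int_{\epsilon\le\rho\le R}\Tr(\delta_1A\wedge\delta_2A).
\]
We will see that the contribution of the cone point to this integral is
\begin{equation}\label{eq:in}
\win(\delta_1,\delta_2)=\frac{\beta^2}{2}\int_{S^1}\delta_1\Phi_0\,\delta_2\Phi_0'\,dx .
\end{equation}
This is a well-defined 2-form on $\cA^\beta$. Indeed, $A$ determines $\varphi^*g^\beta$, hence $\Phi_0$ up to a constant, and adding constants to the $\delta_i\Phi_0$ does not change \eqref{eq:in}.

\begin{proposition}\label{prop:AB}
The limit defining $\AB$ exists on $\cA^\beta$. On $\cA^\beta_{\mathrm{DS}}$ we have
\begin{equation}\label{eq:key}
(\AB-\win)(\delta_1,\delta_2)=-\int_{S^1}\frac{\delta_1f}{f'}\,\delta_2T\,dx .
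\end{equation}
\end{proposition}

\begin{proof}
Let $d_B=d+[B,\cdot\,]$. Varying \eqref{eq:B} gives
\[
\delta B=d_B\xi,\qquad\xi=\delta\Phi\;k^{-1}Ck+k^{-1}\delta k .
\]
Since $B$ is flat, $d_B\delta B=0$. Since $r_s$ is not varied, $\delta B=r_s^{-1}\delta A\,r_s$. Therefore
\[
\Tr(\delta_1A\wedge\delta_2A)=\Tr(d_B\xi_1\wedge\delta_2B)=d\Tr(\xi_1\,\delta_2B).
\]
Let $P(\rho)$ be the integral of $\Tr(\xi_1\,\delta_2B)$ over the circle $|z|=\rho$. It involves no radial derivatives of $\Phi$ or $k$, so it is continuous on $[0,1]$ by Lemma~\ref{lem:ends}. By Stokes' theorem the limit exists, and
\[
\AB(\delta_1,\delta_2)=P(1)-P(0).
\]

At $\rho=0$, the matrix $k$ is independent of $x$, and $k^{-1}Ck=-\beta K$. Thus $\xi=(\delta\theta(p)-\beta\,\delta\Phi_0)K$ and $\delta B=-\beta K\,\delta\Phi_0'\,dx$ on this circle. Using $\Tr K^2=-\frac12$ and $\int\delta\Phi_0'\,dx=0$, we get $-P(0)=\win(\delta_1,\delta_2)$.

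At $\rho=1$, equation \eqref{eq:DS} shows that along the slice only the lower left entry of $\delta_2B|_{\partial\DD}$ can be nonzero, and that it equals $-\delta_2T\,dx$. So we need only the upper right entry of $\xi_1$. As $k$ is lower triangular, $k^{-1}\delta_1k$ does not contribute to this entry, which is therefore $\delta_1f/\lambda=\delta_1f/f'$. Hence $P(1)$ is the right hand side of \eqref{eq:key}.
\end{proof}

\begin{remark}
The form $\win$ is the inner boundary term which is subtracted in \cite{ADS}. To recover the expression given there, write $\delta L\,L^{-1}=(m_{ij})$. Then
\[
2\,\delta\Phi_0=(m_{21}-m_{12})+(m_{12}+m_{21})\cos2\Phi_0-(m_{11}-m_{22})\sin2\Phi_0,
\]
and integrating \eqref{eq:in} in the variable $\Phi_0$ gives
\[
\win=\frac{\pi\beta^2}{4}\,(m_{11}-m_{22})\wedge(m_{12}+m_{21}).
\]
For the representatives constructed in Proposition~\ref{prop:DS} we have $\win=0$, so for them no subtraction is needed.
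\end{remark}

\subsection{Descent to Teichm\"uller space}

We can now prove the detailed form of the result. Together with Proposition~\ref{prop:teich}, it contains Theorems~\ref{thm:1} and~\ref{thm:2}.

\begin{theorem}\label{thm:main}
Let $\beta>0$.
\begin{enumerate}
\item[(i)] Every point of $\Teich^\beta(\Db,p)$ is represented by a metric with an adapted coframe whose connection is in Drinfeld--Sokolov form.
\item[(ii)] There is a unique 2-form $\omega_\beta$ on $\Teich^\beta(\Db,p)$ whose pullback to $\cA^\beta_{\mathrm{DS}}$ is $\AB-\win$. It is closed.
\item[(iii)] The action of $\Diff(S^1)$ preserves $\omega_\beta$ and has the equivariant moment map $\mu_\beta=\partial_x^2+T$. Here $T=T_f$ is the coefficient in \eqref{eq:DS}.
\item[(iv)] We have $\omega_\beta=\mu_\beta^*\KKS$. If $\beta\notin\Z$, then $\mu_\beta$ is a symplectomorphism onto $\cO_\beta$. If $\beta=n\in\Z_{>0}$, then $\mu_n$ is the projection onto $\PSU^{(n)}(1,1)\backslash\Diff(S^1)$, and $\omega_n$ is presymplectic, with kernel the tangent spaces to the two-dimensional fibers.
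\end{enumerate}
\end{theorem}

\begin{proof}
Identify $\Teich^\beta(\Db,p)$ with $S^1\backslash\Diff(S^1)$ by Proposition~\ref{prop:teich}. The map which sends $A\in\cA^\beta_{\mathrm{DS}}$ to the class of its metric becomes $A\mapsto[f]$. By Proposition~\ref{prop:DS} it is surjective on points and on tangent vectors. This proves (i) and the uniqueness in (ii).

Define $\mu_\beta([f])=\partial_x^2+T_f$ and $\omega_\beta=\mu_\beta^*\KKS$. The map $\mu_\beta$ is equivariant, so $\omega_\beta$ is invariant, and it is closed by Proposition~\ref{prop:kks}. Since $T=T_f$ on the slice, the right hand side of \eqref{eq:key} is the left hand side of \eqref{eq:kksf}. This proves (ii).

The vector field $v^\sharp$ generated by $v\partial_x$ is given by $\delta f=f'v$. So \eqref{eq:key} reads
\[
\iota(v^\sharp)\,\omega_\beta=-\delta\int_{S^1}v\,T\,dx ,
\]
which is the moment map equation in (iii). Finally, (iv) follows from Proposition~\ref{prop:stab} and the nondegeneracy of $\KKS$.
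\end{proof}

\appendix
\section{Uniqueness of the cone metric}\label{app}

In this appendix we prove Theorem~\ref{thm:model}. Uniqueness results of this kind are classical \cite{H,HT}. The argument below does not use them.

\subsection{Uniformization and Kato's inequality}

\begin{theorem}[Uniformization of the closed disk; see \cite{ES} or {\cite[Section~3.4]{PSU}}]\label{thm:unif}
Every smooth complex structure on $\Db$ compatible with the orientation is the pullback of the standard one by a diffeomorphism of $\Db$.
\end{theorem}

\begin{lemma}[Kato \cite{K}]\label{lem:kato}
If $v$ is a real function on $\DD$ with $v,\Delta v\in\Lloc(\DD)$, then $\Delta|v|\ge\sgn(v)\,\Delta v$ in the sense of distributions.
\end{lemma}

\begin{proof}
Let $v_j$ be mollifications of $v$, and let $N(t)=\sqrt{t^2+\epsilon^2}$. By convexity, $\Delta N(v_j)\ge N'(v_j)\Delta v_j$. We have $v_j\to v$ almost everywhere and in $\Lloc$, and $\Delta v_j\to\Delta v$ in $\Lloc$. Since $|N'|\le1$, dominated convergence allows us to let $j\to\infty$ and then $\epsilon\to0$.
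\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}

We use that a metric $e^{2w}|dz|^2$ has curvature $-1$ if and only if $\Delta w=e^{2w}$.

\begin{proof}
\emph{Existence.} The metric $g^\beta$ is locally the pullback of the Poincar\'e metric by $z\mapsto z^\beta$, so it has curvature $-1$. Conditions (a) and (b) of Definition~\ref{def:hyp} are clear from \eqref{eq:model}. In (c) we have $u=\log\big(2\beta/(1-\rho^{2\beta})\big)$. Near $p$ this function is bounded, $\rho|\nabla u|\to0$, and the pointwise Laplacian $\rho^{2\beta-2}e^{2u}$ is integrable. By Green's formula, the latter is also the distributional Laplacian. Hence $g^\beta$ and all its pullbacks lie in $\Hyp^\beta(\Db,p)$.

\emph{Uniqueness.} Let $g\in\Hyp^\beta(\Db,p)$. By Theorem~\ref{thm:unif}, followed by a M\"obius transformation, an element of $\Diff(\Db,p)$ makes its complex structure standard. So we may assume that
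\[
g=e^{2w}|dz|^2,\qquad g^\beta=e^{2w_\beta}|dz|^2,
\]
and we have to show that $v=w-w_\beta$ vanishes.

By (a), the function $a=w+\log s$ is smooth up to the boundary. Multiplying $\Delta w=e^{2w}$ by $s^2$ gives
\[
s^2\Delta a-s\Delta s+|\nabla s|^2=e^{2a}.
\]
As $|\nabla s|=1$, it follows that $a=0$ on $\partial\DD$. The same applies to $w_\beta$, so $v\to0$ uniformly at $\partial\DD$.

At $p$ the terms $(\beta-1)\log|z|$ in $w$ and $w_\beta$ cancel, and (c) gives $v,\Delta v\in\Lloc(\DD)$. Hence $\Delta v=e^{2w}-e^{2w_\beta}$ almost everywhere on $\DD$, and this function has the sign of $v$. By Lemma~\ref{lem:kato}, $\Delta|v|\ge0$ on all of $\DD$. The maximum principle, applied to mollifications of $|v|$, yields
\[
|v(z)|\le\max_{\rho=R}|v|\qquad\text{for }0<|z|<R<1 .
\]
Letting $R\to1$, we obtain $v=0$.

\emph{Stabilizer.} An element of $\Diff(\Db,p)$ which preserves $g^\beta$ is a conformal automorphism of $\DD$ fixing the origin, hence a rotation. Conversely, rotations preserve $g^\beta$.
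\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS} A.~Alekseev, R.~Dalipi and S.~Shatashvili, \emph{Teichm\"uller spaces with conical singularities and Virasoro coadjoint orbits}, arXiv:2611.32644 (2026).

\bibitem{AM} A.~Alekseev and E.~Meinrenken, \emph{Symplectic geometry of Teichm\"uller spaces for surfaces with ideal boundary}, Comm. Math. Phys. \textbf{405} (2024), Article 229; arXiv:2401.03029.

\bibitem{AS} A.~Alekseev and S.~Shatashvili, \emph{Path integral quantization of the coadjoint orbits of the Virasoro group and 2-d gravity}, Nuclear Phys. B \textbf{323} (1989), 719--733.

\bibitem{AtB} M.~F.~Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{BY} M.~Blau and D.~R.~Youmans, \emph{$\mathrm{SL}(2,\R)$ gauge theory, hyperbolic geometry and Virasoro coadjoint orbits}, arXiv:2410.01302.

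\bibitem{B} H.~Brezis, \emph{Semilinear equations in $\R^N$ without condition at infinity}, Appl. Math. Optim. \textbf{12} (1984), 271--282.

\bibitem{D} R.~Dalipi, \emph{Lie groupoid integration of singular isometries of the Poincar\'e disk}, arXiv:2608.30077 (2026).

\bibitem{DS} V.~G.~Drinfeld and V.~V.~Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem{ES} C.~J.~Earle and A.~Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geom. \textbf{4} (1970), 169--185.

\bibitem{H} M.~Heins, \emph{On a class of conformal metrics}, Nagoya Math. J. \textbf{21} (1962), 1--60.

\bibitem{HT} D.~Hulin and M.~Troyanov, \emph{Prescribing curvature on open surfaces}, Math. Ann. \textbf{293} (1992), 277--315.

\bibitem{K} T.~Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

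\bibitem{LP} V.~F.~Lazutkin and T.~F.~Pankratova, \emph{Normal forms and versal deformations for Hill's equation}, Funct. Anal. Appl. \textbf{9} (1975), 306--311.

\bibitem{PSU} G.~P.~Paternain, M.~Salo and G.~Uhlmann, \emph{Geometric Inverse Problems, with Emphasis on Two Dimensions}, Cambridge University Press, 2023.

\bibitem{SSS} P.~Saad, S.~H.~Shenker and D.~Stanford, \emph{JT gravity as a matrix integral}, arXiv:1903.11115.

\bibitem{VY} F.~Valach and D.~R.~Youmans, \emph{Schwarzian quantum mechanics as a Drinfeld--Sokolov reduction of $BF$ theory}, arXiv:1912.12331.

\bibitem{W} E.~Witten, \emph{Coadjoint orbits of the Virasoro group}, Comm. Math. Phys. \textbf{114} (1988), 1--53.

\end{thebibliography}

\end{document}
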